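\documentclass{amsart}
\usepackage{amssymb,amsthm,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{background}{Background and Summary of Results}
\newtheorem*{cuts}{Cuts of Linear Growth}
\newtheorem*{organization}{Organization of the Paper}
\numberwithin{equation}{section}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[Graph 2-braid groups and cuts of linear growth]{Quasi-isometries of graph 2-braid groups via cuts of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh proved that infinitely many 2-braid groups of cacti are quasi-isometric to 2-dimensional right-angled Artin groups, while infinitely many others are quasi-isometric to no right-angled Artin group. We give a short proof of this theorem. Rigidity of flats, intersection complexes and complexes of groups are replaced by one counting argument in $\F_2\times\Z$.
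\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{background}
The \textit{right-angled Artin group} (RAAG) $A(\Lambda)$ of a finite simplicial graph $\Lambda$ is generated by the vertices of $\Lambda$, subject to the relations that adjacent vertices commute. The \textit{2-braid group} $B_2(\Gamma)$ of a finite connected graph $\Gamma$ is the fundamental group of the space of two-point subsets of $\Gamma$. Ordering the two points gives the \textit{pure 2-braid group} $PB_2(\Gamma)$, which has index at most two in $B_2(\Gamma)$.

For planar $\Gamma$, Ko and Park \cite{KP} found presentations of these groups in which every relator is a commutator. Oh showed that this resemblance to RAAGs sometimes persists on the large scale and sometimes does not. His examples are \textit{cacti}, that is, connected graphs in which distinct cycles share at most one vertex. Every cactus is planar.

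\begin{thmx}[\cite{Oh}]\label{Main}
Among the 2-braid groups of cacti, infinitely many isomorphism types are quasi-isometric to 2-dimensional RAAGs, and infinitely many are quasi-isometric to no RAAG. The same holds for the pure 2-braid groups.
\end{thmx}

The difficult assertion is the negative one. Its proof in \cite{Oh} starts from Huang's theorem \cite{Hua} that top-dimensional flats are preserved by quasi-isometries between universal covers of compact weakly special cube complexes. From it Oh derives the invariance of an intersection complex, which he then analyzes with complexes of groups and discrete Morse theory. An and Oh \cite{AO25}, \cite{AO26} obtained further examples, again by means of intersection complexes.

We prove Theorem \ref{Main} without these tools, keeping the negative examples of \cite{Oh}. The obstruction is the following statement about explicit presentations.

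\begin{thmx}\label{Obstruction}
Let $\Delta$ be a finite connected triangle-free graph containing a 4-cycle with vertices $a,c,b,d$ in this cyclic order, and let
$$G=\gen{A(\Delta),s,t\mid [a,sbs^{-1}]=[c,tdt^{-1}]=1}.$$
Then for no $m\geq0$ is $G*\F_m$ quasi-isometric to a RAAG.
\end{thmx}

Besides textbook facts on RAAGs, ends and Bass--Serre theory, the proof of Theorem \ref{Main} quotes three classical results, all stated in Section \ref{2}. They serve to discretize the configuration space, to discard free factors, and to exclude triangles from a defining graph.
\end{background}

\begin{cuts}
Suppose that $G$ is quasi-isometric to $A(\Lambda)$. A splitting of $G$ over a cyclic group then cuts $A(\Lambda)$ along a set of linear growth. A count of positive words shows that such a set must follow a coset of a standard generator, and so it selects a vertex of $\Lambda$. The group $G$ splits over each of $\gen a,\gen b,\gen c,\gen d$. Running through suitable conjugates of $a,b,c,d,a,b,\dots$, we get an infinite walk in $\Lambda$ whose edges are alternately separating and non-separating. A finite graph has no such walk.

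The idea of playing an infinite alternating chain against the finiteness of $\Lambda$ is Oh's \cite[Section 5.2]{Oh}; his chain consists of simplices of the intersection complex. Cyclic splittings were shown to be quasi-isometry invariant, in great generality, by Papasoglu \cite{Pap}. They were described for RAAGs by Clay \cite{Cla} and Margolis \cite{Mar}, and were used in \cite[Section 5]{CDEK} to show that certain Coxeter groups are not quasi-isometric to RAAGs. Our Proposition \ref{Key}(1) is an elementary substitute for that theory. Proposition \ref{Key}(2) is a special case of a theorem of Bensaid, Genevois and Tessera \cite[Theorem 1.1]{BGT}, whose proof passes through graph products of finite groups and hyperbolic groups. The estimate that rays in a binary tree can avoid a slowly growing set also appears in \cite[Section 3]{BGT}. We apply it to two parallel trees at once, and this gives both parts of Proposition \ref{Key} directly. Finally, the free splitting in Lemma \ref{FreeFactor} and the positive examples in Proposition \ref{Examples}(1) are known \cite{Oh}, \cite{AO25}, \cite{AO26}. None of the results mentioned in this paragraph is assumed below.
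\end{cuts}

\begin{organization}
Section \ref{2} fixes notation and lists the quoted results. Section \ref{3} studies cuts. Section \ref{4} computes the braid groups that we need. Theorems \ref{Obstruction} and \ref{Main} are proved in Section \ref{5}.
\end{organization}

\section{Preliminaries}\label{2}

\subsection{Coarse Geometry}
Groups are finitely generated and carry left-invariant word metrics, and $\F_m$ is the free group of rank $m$. We write $|x|$ for word length, $N_r$ for closed $r$-neighborhoods, $d_H$ for Hausdorff distance, and $X\sim X'$ if $d_H(X,X')<\infty$. Actions on trees are without inversions.

A \textit{coarse embedding} between groups is a Lipschitz map $\phi$ such that $d(\phi(x),\phi(y))\to\infty$ as $d(x,y)\to\infty$. Quasi-isometries, injective homomorphisms and their compositions are coarse embeddings. The fibers of a coarse embedding have bounded size, so a group of exponential growth does not coarsely embed in $\Z^2$.

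\begin{theorem}[\cite{PW}]\label{PW}
Suppose that $G_1*\cdots*G_k*\F_m$ and $H_1*\cdots*H_l*\F_n$ have infinitely many ends and that all $G_i$ and $H_j$ are one-ended. The two free products are quasi-isometric if and only if each $G_i$ is quasi-isometric to some $H_j$ and each $H_j$ is quasi-isometric to some $G_i$.
\end{theorem}

\begin{theorem}[\cite{Ger}]\label{Gersten}
Two quasi-isometric groups, both having finite classifying spaces, have the same cohomological dimension.
\end{theorem}

\subsection{Right-angled Artin Groups}
We use the vertices of $\Lambda$ as the generating set of $A(\Lambda)$. The dimension of $A(\Lambda)$ is the largest size of a clique in $\Lambda$; it equals the cohomological dimension, and the Salvetti complex is a finite classifying space of this dimension. The group is one-ended exactly when $\Lambda$ is connected and has an edge. For an induced subgraph $\Lambda'$, killing the other generators is a 1-Lipschitz retraction onto the subgroup $A(\Lambda')$. The link and the star of a vertex $v$ are denoted by $lk(v)$ and $st(v)$.

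A coset $x\gen v$ is called a \textit{$v$-line}, or a \textit{standard line} with \textit{label} $v$.

\begin{lemma}\label{Parallel}
We have $y\gen u\sim x\gen v$ if and only if $u=v$ and $y\in xA(st(v))$.
\end{lemma}
\begin{proof}
We may take $x=1$. The condition is sufficient because $A(st(v))$ centralizes $v$. Conversely, choose for each $n$ an integer $m_n$ so that the elements $v^{-m_n}yu^n$ have bounded length. Two of them coincide, so $yu^ky^{-1}=v^j$ with $k\ne0$. Abelianizing gives $u=v$ and $j=k$.

Consider the Bass--Serre tree of $A(\Lambda)=A(st(v))*_{A(lk(v))}A(\Lambda-v)$. The element $v^k$ fixes no edge, as its exponent sum in $v$ is non-zero. Hence it fixes only the vertex stabilized by $A(st(v))$. Since $y$ commutes with $v^k$, it fixes this vertex too.
\end{proof}

\subsection{Graph Braid Groups}
For a simplicial graph $\Gamma$, let $UD_2(\Gamma)$ be the square complex with one cell $\sigma\times\tau$ for each unordered pair of disjoint closed cells $\sigma,\tau$ of $\Gamma$. This cell consists of the configurations with one point in $\sigma$ and one in $\tau$.

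\begin{theorem}[\cite{Abr}]\label{Abrams}
If $\Gamma$ is a finite connected simplicial graph with an edge, then $B_2(\Gamma)\cong\pi_1(UD_2(\Gamma))$.
\end{theorem}

\section{Cuts of linear growth}\label{3}

\textbf{In this section, $\Lambda$ is connected and triangle-free with at least three vertices, and $A=A(\Lambda)$.}

\subsection{Cuts and Standard Lines}
A \textit{cut} is a partition $A=U^+\sqcup U^-$ into two \textit{sides}. Its \textit{frontier} $Z$ is the set of endpoints of the edges of the Cayley graph that join the two sides. Fix a cut and a constant $K$ such that
\begin{equation}\label{Linear}
|Z\cap N_r(x)|\leq Kr\qquad\text{for all }x\in A\text{ and }r\geq1.
\end{equation}
Choose a positive integer $D=D(K)$ with $\sum_{k>D}Kk2^{-k}\leq\frac14$. A point is \textit{deep} if it lies outside $N_D(Z)$.

\begin{lemma}\label{Count}
If $v$ has valency at least two, then no $v$-line contains deep points of both sides.
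\end{lemma}
\begin{proof}
Two neighbors $p,q$ of $v$ are not adjacent, so $\gen{p,q,v}=\gen{p,q}\times\gen v\cong\F_2\times\Z$. Suppose that $x\in U^+$ and $y=xv^j\in U^-$ are deep. Choose $\omega$ uniformly among the $2^n$ positive words of length $n$ in $p,q$, and let $\omega_k$ be its prefix of length $k$.

The point $x\omega_k$ is uniformly distributed on $2^k$ points of $N_k(x)$. Thus it lies in $Z$ with probability $0$ if $k\leq D$, and with probability at most $Kk2^{-k}$ otherwise. The same holds for $y\omega_k$. Hence, for at least $2^{n-1}$ words $\omega$, the paths spelling $\omega$ from $x$ and from $y$ both avoid $Z$.

For such a word, $x\omega\in U^+$ and $x\omega v^j=y\omega\in U^-$, so $Z$ meets the segment of $x\omega\gen v$ between these two points. These segments are pairwise disjoint and lie in $N_{n+|j|}(x)$. Therefore $2^{n-1}\leq K(n+|j|)$, which is false for large $n$.
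\end{proof}

\begin{lemma}\label{Color}
Suppose that both sides contain deep points. Let $S$ be a set of vertices of valency at least two in $\Lambda$ which spans a connected subgraph and whose stars contain all vertices of $\Lambda$. Then $N_{D+1}(Z)$ contains a standard line with label in $S$.
\end{lemma}
\begin{proof}
Suppose not. For $v\in S$ and $x\in A$, the line $x\gen v$ then has a point $xv^n$ outside $N_{D+1}(Z)$. By Lemma \ref{Count}, all deep points of this line lie in one side, which we call $c_v(x)$.

For a vertex $u$ of $st(v)$, the point $xuv^n=xv^nu$ is adjacent to $xv^n$, so it is deep and lies in the same side. Thus $c_v(xu)=c_v(x)$ for all $x$. If $v,w\in S$ are adjacent, choose $k$ with $xw^k$ deep. Then
$$c_w(x)=c_w(xw^k)=c_v(xw^k)=c_v(x).$$
Since $S$ is connected, all the functions $c_v$ coincide. This common function is invariant under right multiplication by every generator, so it is constant. Hence all deep points lie in one side, a contradiction.
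\end{proof}

\subsection{Cuts Induced by Actions on Trees}

\begin{proposition}\label{Key}
Let a group $H$ act on a tree with a vertex $o$ and an edge $e$. Suppose that the stabilizer of $e$ is $\gen p$, where $p$ has infinite order in the abelianization of $H$. Let $\phi:A\to H$ be a coarse embedding and let $X=N_r(\phi(A))$ for some $r\geq 0$. Then there is a constant $R$ with the following property. If $h\in H$ and the edge $he$ separates $ko$ from $k'o$ for some $k,k'\in X-N_R(h\gen p)$, then
\begin{enumerate}
\item $d_H(\phi(\ell),h\gen p)\leq R$ for some standard line $\ell$, and
\item $\Lambda$ is not a cycle.
\end{enumerate}
\end{proposition}
\begin{proof}
Replacing $\phi$ by $h^{-1}\phi$, we may take $h=1$; this affects none of the constants below. Let $\lambda\geq r$ be a Lipschitz constant for $\phi$. By the assumption on $p$, there is $\varepsilon>0$ with $|p^n|\geq\varepsilon|n|$ for all $n$.

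\textbf{Step 1: the cut.} Suppose that $d(z,z')\leq\lambda$ and $e$ separates $zo$ from $z'o$. Then $z^{-1}e$ is one of the finitely many edges of the segments $[o,\gamma o]$ with $|\gamma|\leq\lambda$. So $z$ lies in one of finitely many right cosets of $\gen p$. Hence there is $R_1$ such that
\begin{equation}\label{Near}
d(z,z')\leq\lambda\text{ and $e$ separates $zo$ from $z'o$}\quad\Longrightarrow\quad z\in N_{R_1}(\gen p).
\end{equation}

Cut $A$ according to the side of $e$ on which $\phi(x)o$ lies. By \eqref{Near}, the frontier satisfies $\phi(Z)\subset N_{R_1}(\gen p)$. A ball of radius $n\geq1$ in $H$ contains $O(n)$ points of $N_{R_1}(\gen p)$, uniformly in its center. As $\phi$ is Lipschitz with fibers of bounded size, \eqref{Linear} holds for some $K$. Put $D=D(K)$ and $R_2=R_1+\lambda(D+1)$, so that
\begin{equation}\label{Thick}
\phi(N_{D+1}(Z))\subset N_{R_2}(\gen p).
\end{equation}
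Set $J=(\lambda+2R_2)/\varepsilon$ and $R=R_2+r+J|p|$.

Given $k,k'$ as in the statement, choose $x,x'\in A$ whose images are within $r$ of $k,k'$, respectively. They lie in opposite sides by \eqref{Near}, and they are deep by \eqref{Thick}. So Lemma \ref{Color} applies.

\textbf{Step 2: every standard line $\ell\subset N_{D+1}(Z)$ satisfies $d_H(\phi(\ell),\gen p)\leq R$.} Write $\ell=y\gen v$, and use \eqref{Thick} to choose $m_n$ with $d(\phi(yv^n),p^{m_n})\leq R_2$. Then $|m_{n+1}-m_n|\leq J$, and $|m_n-m_{n'}|\to\infty$ as $|n-n'|\to\infty$. Each half of the sequence $(m_n)_{n\in\Z}$ therefore tends to $+\infty$ or to $-\infty$. The limits differ, since otherwise the two halves would come within $J$ of each other arbitrarily far out. Hence every integer is within $J$ of some $m_n$, which gives the claim.

\textbf{Step 3: conclusion.} The set of all vertices of valency at least two is an admissible $S$ in Lemma \ref{Color}. The lemma and Step 2 give a line $\ell$ as in (1). If $\Lambda$ is a cycle, the set of all vertices other than the label of $\ell$ is also admissible. We get a line $\ell'$ with a different label and $\phi(\ell')\sim\gen p\sim\phi(\ell)$. Then $\ell'\sim\ell$, contrary to Lemma \ref{Parallel}.
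\end{proof}

\begin{definition}
Let $p,q\in H$ commute and have linearly independent images in the abelianization. We call $(p,q)$ a \textit{bridge pair} if $H$ has a graph of groups decomposition in which $\gen{p,q}\cong\Z^2$ is a vertex group with exactly two incident edges, whose groups are $\gen p$ and $\gen q$.
\end{definition}

Conjugates of bridge pairs are bridge pairs. An edge $vw$ of $\Lambda$ is a \textit{bridge} if it lies on no cycle. In that case $(v,w)$ is a bridge pair of $A$, because
$$A=A(\Lambda_1)*_{\gen v}\gen{v,w}*_{\gen w}A(\Lambda_2),$$
where $\Lambda_1$ and $\Lambda_2$ are the components left after deleting the open edge.

\begin{lemma}\label{Bridge}
Let $(p,q)$ be a bridge pair of $H$, let $\Omega$ be a cycle of length at least four, and let $\phi:A(\Omega)\to H$ be a coarse embedding. Then no neighborhood $X=N_r(\phi(A(\Omega)))$ contains $\gen p\cup\gen q$.
\end{lemma}
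\begin{proof}
Suppose that $X$ does. In the Bass--Serre tree, let $o$ be the vertex stabilized by $E=\gen{p,q}$. The edges at $o$ are the $E$-translates of two edges $e_p,e_q$ with stabilizers $\gen p,\gen q$. Let $R$ be the larger of the constants that Proposition \ref{Key} gives for $e_p$ and $e_q$.

Suppose that $k\in X-N_R(E)$. Then $ko\ne o$, so an edge at $o$, say $he_p$ with $h\in E$, separates $ko$ from $o$. But $o=q^no$, and $q^n\in X-N_R(h\gen p)$ for large $n$. This contradicts Proposition \ref{Key}(2).

Hence $X\subset N_R(E)$. Moving each value of $\phi$ by at most $R$ gives a coarse embedding $A(\Omega)\to E\cong\Z^2$. This is impossible, since $A(\Omega)$ has exponential growth.
\end{proof}

\section{The case of graph 2-braid groups}\label{4}

\textbf{In this section, $\Gamma$ is obtained from a finite tree $T$ with at least one edge by attaching a 3-cycle $C_v$ at each vertex $v$ of a set $W$.} In particular, $\Gamma$ is a simplicial cactus.

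\subsection{Product Subcomplexes}
Deleting the interior of an edge $e$ of $T$ splits $\Gamma$ into two connected graphs $\Gamma_e^-$ and $\Gamma_e^+$. Put
$$M_e=\Gamma_e^-\times\Gamma_e^+\subset UD_2(\Gamma),\qquad Y=\bigcup_eM_e.$$
Any two edges $e,e'$ lie on an embedded path in $T$, whose pair of endpoints belongs to $M_e\cap M_{e'}$. So $Y$ is connected.

\begin{lemma}[\textit{cf}.\ \cite{Oh}, \cite{AO25}]\label{FreeFactor}
$B_2(\Gamma)\cong\pi_1(Y)*\F_m$, where $m=\sum_{v\in W}\deg_T(v)$.
\end{lemma}
\begin{proof}
Let $\Gamma\to T$ collapse the 3-cycles. A cell $\sigma\times\tau$ of $UD_2(\Gamma)$ lies in $Y$ exactly when $\sigma$ and $\tau$ have disjoint images in $T$. Otherwise both meet some $C_v$, with vertices $v,v',v''$, and one of them lies in $[v',v'']$. So the cells outside $Y$ are, for each $v\in W$,
\begin{itemize}
\item the cells of $UD_2(C_v)$, which is a circle, and
\item the square $e\times[v',v'']$ and its sides $e\times v'$ and $e\times v''$, for each edge $e$ of $T$ at $v$.
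\end{itemize}
The side $e\times v''$ belongs to no other square, so we may collapse the square from it. What remains is $Y$ together with one circle for each $v\in W$, joined to $Y$ by $\deg_T(v)$ edges. Now apply Theorem \ref{Abrams}.
\end{proof}

Let $e_1,\dots,e_k$ be the consecutive edges of an embedded path $P\subset T$. Write $M_{e_i}=\Gamma_i^-\times\Gamma_i^+$, with signs chosen so that $\Gamma_i^-$ increases and $\Gamma_i^+$ decreases with $i$. Define a bipartite graph $\Delta_P$ as follows. It has a vertex $x_v$ for each $C_v\subset\Gamma_k^-$ and a vertex $y_w$ for each $C_w\subset\Gamma_1^+$. The vertices $x_v$ and $y_w$ are adjacent if $C_v\subset\Gamma_i^-$ and $C_w\subset\Gamma_i^+$ for some $i$.

\begin{lemma}\label{Path}
We have $\pi_1(M_{e_1}\cup\dots\cup M_{e_k})\cong A(\Delta_P)$, where $x_v$ and $y_w$ move the first point around $C_v$ and the second point around $C_w$, respectively. If $\Gamma_1^-$ and $\Gamma_k^+$ both contain 3-cycles, then $\Delta_P$ is connected and has an edge.
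\end{lemma}
\begin{proof}
Base all loops at the pair of endpoints of $P$, and reach the 3-cycles along $T$. Then $\pi_1(\Gamma_i^-)$ is free on the $x_v$ with $C_v\subset\Gamma_i^-$, and $\pi_1(\Gamma_i^+)$ is free on the $y_w$ with $C_w\subset\Gamma_i^+$. Since
$$(M_{e_1}\cup\dots\cup M_{e_i})\cap M_{e_{i+1}}=\Gamma_i^-\times\Gamma_{i+1}^+,$$
van Kampen's theorem and induction give the presentation of $A(\Delta_P)$. Finally, if $C_v\subset\Gamma_1^-$ then $x_v$ is adjacent to every $y_w$, and if $C_w\subset\Gamma_k^+$ then $y_w$ is adjacent to every $x_v$.
\end{proof}

\subsection{Two Families of Cacti}
For $n\geq2$, let $\mathcal P_n$ be a path on $n$ vertices with a 3-cycle attached at every vertex.

For $n\geq0$, let $\mathcal O'_{4,n}$ be the following graph from \cite{Oh}; see Figure \ref{Fig}. Its tree consists of a path $P$ with vertices $u_0,\dots,u_{n+1}$, two leaves $w_1,w_2$ adjacent to $u_0$, and two leaves $w_3,w_4$ adjacent to $u_{n+1}$. A 3-cycle is attached at every vertex except $u_0$ and $u_{n+1}$.

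\begin{figure}[h]
\begin{tikzpicture}[scale=0.9]
\draw (0,0)--(4,0);
\draw (0,0)--(-1,0.7)--(-1.8,1.1)--(-1.8,0.3)--(-1,0.7);
\draw (0,0)--(-1,-0.7)--(-1.8,-1.1)--(-1.8,-0.3)--(-1,-0.7);
\draw (4,0)--(5,0.7)--(5.8,1.1)--(5.8,0.3)--(5,0.7);
\draw (4,0)--(5,-0.7)--(5.8,-1.1)--(5.8,-0.3)--(5,-0.7);
\draw (2,0)--(1.6,0.8)--(2.4,0.8)--(2,0);
\fill (0,0) circle (1.7pt) node[below right]{$u_0$};
\fill (2,0) circle (1.7pt) node[below]{$u_1$};
\fill (4,0) circle (1.7pt) node[below left]{$u_2$};
\fill (-1,0.7) circle (1.7pt) node[above right]{$w_1$};
\fill (-1,-0.7) circle (1.7pt) node[below right]{$w_2$};
\fill (5,0.7) circle (1.7pt) node[above left]{$w_3$};
\fill (5,-0.7) circle (1.7pt) node[below left]{$w_4$};
\end{tikzpicture}
\caption{$\mathcal O'_{4,1}$.}
\label{Fig}
\end{figure}

\begin{proposition}\label{Examples}
\leavevmode
\begin{enumerate}
\item $B_2(\mathcal P_n)$ is a 2-dimensional RAAG with a free factor $\F_{2n-2}$.
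\item $B_2(\mathcal O'_{4,n})\cong G*\F_{2n+4}$ for a group $G$ as in Theorem \ref{Obstruction}.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows from Lemmas \ref{FreeFactor} and \ref{Path} with $P=T$.

For (2), let $Y_0$ be the union of the $M_e$ over the edges of $P$. By Lemma \ref{Path}, $\pi_1(Y_0)=A(\Delta)$ with $\Delta=\Delta_P$ connected and bipartite. The vertices
$$a=x_{w_1},\qquad c=y_{w_3},\qquad b=x_{w_2},\qquad d=y_{w_4}$$
form a 4-cycle in $\Delta$.

For $i=1,2$, let $I_i$ be the arc $u_1u_0w_i$. The products belonging to the edges $u_0w_1$ and $u_0w_2$ add to $Y_0$ exactly the torus $C_{w_1}\times C_{w_2}$ and the two annuli $C_{w_1}\times I_2$ and $C_{w_2}\times I_1$. The annuli join the two coordinate circles of the torus to the circles $C_{w_1}\times u_1$ and $C_{w_2}\times u_1$, which are freely homotopic in $Y_0$ to $a$ and $b$. By van Kampen's theorem, this adds a generator $s$ and the relation $[a,sbs^{-1}]=1$. In the same way, the other end of $P$ adds a generator $t$ and the relation $[c,tdt^{-1}]=1$. Hence $\pi_1(Y)\cong G$, and Lemma \ref{FreeFactor} finishes the proof.
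\end{proof}

\section{Obstruction to quasi-isometries}\label{5}

\subsection{An Alternating Walk}

\begin{proof}[Proof of Theorem \ref{Obstruction}]
The group $G$ has a graph of groups decomposition with vertex groups $A(\Delta)$, $\gen{a,sbs^{-1}}\cong\Z^2$ and $\gen{c,tdt^{-1}}\cong\Z^2$. Each copy of $\Z^2$ is joined to $A(\Delta)$ by two edges, whose groups are generated by its two displayed generators. Let $\mathcal T$ be the Bass--Serre tree. Define
$$p_0=a,\quad p_1=sbs^{-1},\quad p_2=scs^{-1},\quad p_3=(st)d(st)^{-1},\quad p_{i+4}=(st)p_i(st)^{-1}.$$
According to the residue of $i$ modulo 4, the pair $(p_i,p_{i+1})$ is conjugate to $(a,sbs^{-1})$, $(b,c)$, $(c,tdt^{-1})$ or $(d,a)$. Therefore:
\begin{itemize}
\item each $\gen{p_i}$ is the stabilizer of an edge of $\mathcal T$;
\item $p_i$ and $p_{i+1}$ commute and are linearly independent in the abelianization;
\item for even $i$, $(p_i,p_{i+1})$ is a bridge pair of $G$;
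\item for odd $i$, $p_i$ and $p_{i+1}$ lie in a conjugate $Q_i$ of $\gen{a,b,c,d}$, which is the RAAG of a 4-cycle.
\end{itemize}
Assume that $G*\F_m$ is quasi-isometric to a RAAG.

\textbf{Step 1: reduction.} The vertex groups of $G$ are one-ended and its edge groups are infinite, so $G$ is one-ended. By Theorem \ref{PW}, or directly if $m=0$, there is a quasi-isometry $f:G\to A(\Lambda)$ with $\Lambda$ connected. Let $g$ be a quasi-inverse. The Salvetti complex of $\Delta$, two tori and four annuli form a finite 2-dimensional classifying space for $G$. Hence $\Lambda$ is triangle-free by Theorem \ref{Gersten}. It has at least three vertices because $G$ has exponential growth. So Section \ref{3} applies to $\Lambda$.

\textbf{Step 2: each $p_i$ gives a vertex $v_i$.} We apply Proposition \ref{Key} to $g$, with $X=G$, with the vertex $o\in\mathcal T$ stabilized by $A(\Delta)$, and with an edge $e$ whose stabilizer is $\gen{p_i}$. Every vertex outside the orbit $Go$ has at least two neighbors, all in $Go$. So for any $h\in G$, each side of $he$ contains a vertex of $Go$. The elements taking $o$ to such a vertex form a coset of $A(\Delta)$, which by growth lies in no neighborhood of $h\gen{p_i}$.

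Thus the hypothesis of Proposition \ref{Key} holds for every $h$. Applying $f$ to its first conclusion, we obtain $R_i$ such that
\begin{equation}\label{Lines}
\text{each $f(h\gen{p_i})$ is within Hausdorff distance $R_i$ of a standard line.}
\end{equation}
Let $v_i$ be the label of such a line for $h=1$. It is well defined by Lemma \ref{Parallel}.

\textbf{Step 3: $v_i$ and $v_{i+1}$ are adjacent.} We show at the same time that there is $y_i\in A(\Lambda)$ with
\begin{equation}\label{Corner}
f(\gen{p_i})\sim y_i\gen{v_i}\qquad\text{and}\qquad f(\gen{p_{i+1}})\sim y_i\gen{v_{i+1}}.
\end{equation}
Write $p,q,v,w$ for $p_i,p_{i+1},v_i,v_{i+1}$. For this step we may compose $f$ with a left translation so that $f(\gen p)\sim\gen v$. Choose $z$ with $f(\gen q)\sim z\gen w$.

Since $p$ and $q$ commute, $q^n\gen p\sim\gen p$ for every $n$. By Lemma \ref{Parallel}, the line that \eqref{Lines} assigns to $q^n\gen p$ lies in $A(st(v))$. Hence $f(\gen q)\subset N_{R_i}(A(st(v)))$, and $z\gen w$ also lies in a bounded neighborhood of $A(st(v))$. The 1-Lipschitz retraction $\rho$ onto $A(st(v))$ therefore moves the points of $z\gen w$ a bounded distance, so
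$$f(\gen q)\sim z\gen w\sim\rho(z)\gen{\rho(w)}.$$
This set is unbounded, so $\rho(w)\ne1$; that is, $w\in st(v)$ and $\rho(w)=w$. As $\rho(z)\gen v\sim\gen v$, the element $y_i=\rho(z)$ satisfies \eqref{Corner}. Finally $w\neq v$, since otherwise \eqref{Corner} would give $\gen p\sim\gen q$.

\textbf{Step 4: the edge $v_iv_{i+1}$ is a bridge exactly when $i$ is even.} Let $i$ be even, and suppose that the edge lies on a cycle. A shortest such cycle $\Omega$ is induced and has length at least four. By \eqref{Corner}, a neighborhood of the image of the coarse embedding
$$A(\Omega)\to G,\qquad x\mapsto g(y_ix)$$
contains $\gen{p_i}\cup\gen{p_{i+1}}$. This contradicts Lemma \ref{Bridge}.

Let $i$ be odd. By \eqref{Corner}, a neighborhood of the image of the coarse embedding
$$Q_i\to A(\Lambda),\qquad x\mapsto y_i^{-1}f(x)$$
contains $\gen{v_i}\cup\gen{v_{i+1}}$. By Lemma \ref{Bridge}, $(v_i,v_{i+1})$ is not a bridge pair, so the edge is not a bridge.

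\textbf{Step 5: contradiction.} By Step 4, consecutive edges of the walk $v_0,v_1,v_2,\dots$ are distinct. Since $\Lambda$ is finite, some vertex is repeated, and the first repetition closes an embedded cycle of length at least three. This cycle contains two consecutive edges of the walk. One of them is a bridge, which is impossible.
\end{proof}

\subsection{Application to Graph 2-braid Groups}

\begin{proof}[Proof of Theorem \ref{Main}]
By Proposition \ref{Examples}(1), $B_2(\mathcal P_n)$ is a 2-dimensional RAAG for every $n\geq2$. By Proposition \ref{Examples}(2) and Theorem \ref{Obstruction}, $B_2(\mathcal O'_{4,n})$ is quasi-isometric to no RAAG for every $n\geq0$. The pure groups have finite index, so they have the same quasi-isometry types.

In both families, the free factors force the first Betti number to tend to infinity with $n$. It does not decrease on passing to a subgroup of finite index. Hence each family contains infinitely many isomorphism types, both of braid groups and of pure braid groups.
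\end{proof}

\begin{remark}
The positive examples in \cite{Oh} are the graphs $\mathcal O_k$, $k\geq3$, obtained by attaching 3-cycles $C_1,\dots,C_k$ at the leaves of a star with $k$ edges. They are not needed for Theorem \ref{Main}, but Lemma \ref{FreeFactor} recovers them from the same result of Behrstock and Neumann that is used in \cite{Oh}. That result says that all non-geometric graph manifolds in which every Seifert piece contains a boundary component of the manifold have quasi-isometric fundamental groups \cite[Section 3]{BN}.

For $\mathcal O_k$, the space $Y$ is the union of $k$ products $C_i\times\Gamma_i$, where $\Gamma_i$ is a star carrying the cycles $C_j$ with $j\ne i$. These products meet along the disjoint tori $C_i\times C_j$. Up to homotopy, replace $\Gamma_i$ by a sphere with $k$ holes that has these $C_j$ as $k-1$ of its boundary circles. Then $Y$ becomes a graph manifold of the above kind, in which each gluing exchanges fiber and base directions. Gluing two copies of $S^1\times(\text{pair of pants})$ in this way along one torus gives another such manifold, whose group is the RAAG $A(P_4)$ of the path on four vertices. By Lemma \ref{FreeFactor} and Theorem \ref{PW}, $B_2(\mathcal O_k)\cong\pi_1(Y)*\F_k$ is quasi-isometric to $A(P_4)*\Z$.
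\end{remark}

\end{document}
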